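\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Vaisman manifolds with $c_1^{BC}\leq 0$]{Short proofs of the structure theorems for Vaisman manifolds with non-positive Bott-Chern class}
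\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Istrati proved that compact Vaisman manifolds with non-positive first Bott-Chern class are quasi-regular, carry canonical metrics and are stable under small deformations, and that in the Calabi-Yau case they have a Beauville-Bogomolov decomposition. We give short proofs of these theorems. Quasi-regularity follows from two applications of Stokes' formula, for both signs at once and without solving any equation. The argument only needs a semi-positive canonical bundle.
\end{abstract}
\maketitle

\section{Introduction}

The structure theory of compact Kähler manifolds with $c_1=0$ rests on Yau's Ricci-flat metrics \cite{Yau}, from which the splitting of a finite cover into a torus and simply connected factors is derived \cite{Be}. Little of this theory survives on general complex manifolds \cite{To}. Istrati \cite{Is} discovered that most of it does survive on Vaisman manifolds. Our purpose is to reach her theorems by a shorter route.

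Let $X=(M,J)$ be a compact connected complex manifold of dimension $n\geq 2$. A Hermitian form $\Omega$ on $X$ is a \emph{Vaisman metric} if $d\Omega=\theta\wedge\Omega$ for a non-zero one-form $\theta$, the \emph{Lee form}, which is parallel for the Levi-Civita connection. If $B$ is the vector field dual to $\theta$, then $B$ and $JB$ generate a group $G$ of holomorphic isometries, the \emph{Lee group}. One calls $X$ \emph{quasi-regular} when $G$ is compact. A \emph{transverse Kähler form} is a closed semi-positive $(1,1)$-form whose kernel is spanned by $B$ and $JB$.

Following \cite{Is}, we call $X$ \emph{Calabi-Yau} if its first Bott-Chern class $c_1^{BC}(X)$ vanishes. We write $c_1^{BC}(X)<0$ if $c_1(X)=0$ in $H^2(X,\RR)$ and $-c_1^{BC}(X)$ contains a transverse Kähler form. The notation $c_1^{BC}(X)\leq 0$ covers these two cases. In both of them $K_X$ is \emph{semi-positive}, meaning that $-c_1^{BC}(X)$ contains a semi-positive form.

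The five theorems below are due to Istrati, who states Theorems \ref{thm: aut} and \ref{thm: def} under the stronger hypothesis $c_1^{BC}(X)\leq 0$.

\begin{theoremA}\label{thm: aut}
If $X$ is a compact Vaisman manifold with $K_X$ semi-positive, then $\Aut_0(X)$ is compact and coincides with the Lee group. In particular it is one-dimensional, and $X$ is quasi-regular.
\end{theoremA}

Write $\rho_\Omega$ for the Chern-Ricci form of $\Omega$, and define $\psi:H^1(X,\RR)\to H^{1,1}_{BC}(X,\RR)$ by $\psi[\theta]=[-dJ\theta]$.

\begin{theoremA}\label{thm: metrics}
Let $X$ be a compact Vaisman manifold, $\tau\in H^1(X,\RR)$ and $v>0$.
\begin{enumerate}
\item Suppose that $c_1^{BC}(X)=0$ and that $\tau$ contains the Lee form of some Vaisman metric. Then exactly one Vaisman metric of volume $v$ has $\theta\in\tau$ and $\rho_\Omega=0$.
\item Suppose that $c_1^{BC}(X)<0$ and $\psi(\tau)=-2\pi c_1^{BC}(X)$. Then exactly one Vaisman metric of volume $v$ has $\theta\in\tau$ and $\rho_\Omega=dJ\theta$.
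\end{enumerate}
\end{theoremA}

The orbifold vocabulary of the next statement is recalled in Section \ref{sec: orb}.

\begin{theoremA}\label{thm: BB}
Let $X$ be a compact Vaisman Calabi-Yau manifold. Endow $Y=X/G$ with the Kähler metric induced by a Chern-Ricci flat Vaisman metric. Then some finite orbifold cover of $Y$ is a Kähler product
\[Y'=A\times Q_1\times\dots\times Q_r.\]
Here $A$ is a flat abelian variety, and each $Q_i$ is a simply connected projective pure orbifold with trivial canonical bundle and holonomy $\mathrm{SU}(m_i)$ or $\mathrm{Sp}(m_i/2)$, where $m_i=\dim_\CC Q_i$. The pull-back of $X$ to $Y'$ is a finite étale cover of $X$ and a definite principal elliptic orbi-bundle over $Y'$. Moreover, $K_X$ is holomorphically torsion.
\end{theoremA}

The last two statements concern deformations.

\begin{theoremA}\label{thm: def}
If $X$ is a compact Vaisman manifold with $K_X$ semi-positive, then its small deformations $X_t$ are quasi-regular Vaisman manifolds. Each of the conditions $c_1^{BC}=0$ and $c_1^{BC}<0$ passes from $X$ to $X_t$.
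\end{theoremA}

\begin{theoremA}\label{thm: tori}
Let $H$ be a compact connected complex group of automorphisms of a compact complex manifold $X=(M,J)$. Then the small deformations of $X$ can be written as $X_t=(M,J_t)$, where $J_t$ is $H$-invariant and $J_t\to J$ in $C^1$ as $t\to0$. Thus $\dim_\CC\Aut(X_t)\geq\dim_\CC H$. If $H=\Aut_0(X)$, then $\Aut_0(X_t)$ is the real Lie group $H$ with a nearby complex structure.
\end{theoremA}

The main simplification is in Theorem \ref{thm: aut}. In \cite{Is}, the Calabi-Yau case is derived from the existence and uniqueness of canonical metrics \cite{OV22}, together with a theorem on torus actions from \cite{Is19}. The negative case needs a separate Weitzenböck computation with the Weyl and Chern connections. Both cases depend on the transverse Yau theorem \cite{EK} and on the centrality of $G$ \cite{Ts}. We replace all this by Stokes' formula, applied first to the divergence of a holomorphic vector field and then to its pairing with the Lee form. Since the quotient $X/G$ is now available from the start, both parts of Theorem \ref{thm: metrics} become the Aubin-Yau theorem on $X/G$, and no analysis on foliations is needed.

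There are two further simplifications. For Theorem \ref{thm: BB}, branch divisors are excluded in \cite{Is} by constructing a Seifert $\CC^*$-bundle with trivial first homology and applying a theorem of Kollár \cite{Ko}. We observe instead that a parallel volume form forces the local groups to have determinant one. For Theorem \ref{thm: def}, we check that the Lee form of $X$ is itself the Lee form of a Vaisman metric on $X_t$. This avoids the existence criterion of \cite{Is19}, the degeneration of the Frölicher spectral sequence and Kodaira's stability theorem, and it again treats both signs together.

Several ingredients are borrowed. Integrating the divergence of a holomorphic vector field is a classical device in Kähler geometry, see \cite{Li, Fu}, and Theorem \ref{thm: aut} has a well-known Sasakian counterpart \cite[Ch.~8]{BG}. From \cite{Is} we take the pairing of a vector field with the Lee form, parts (2) and (3) of Lemma \ref{lem: quotient}, the descent to $X/G$ in Theorem \ref{thm: metrics}, and the use of the orbifold splitting theorem. The two-step plan for Theorem \ref{thm: tori} is also Istrati's. We only shorten its second step, using a standard uniqueness estimate of Kuranishi theory. The idea of keeping the Lee form fixed under deformation comes from Ornea and Verbitsky \cite{OV10}. The Riemannian part of the proof of Theorem \ref{thm: BB} is Beauville's argument \cite{Be}, which Campana \cite{Ca} extended to pure orbifolds. Among later works, \cite{BD} applies Istrati's theorems, and Gomes \cite{Go} treats independently the Calabi-Yau case with maximal first Betti number, again through the transverse Yau theorem.

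No result of \cite{Is} is assumed below. The substantial theorems we quote are those of Aubin-Yau, Kuranishi, Cheeger-Gromoll, de Rham and Berger, all of which also underlie the original proofs.

Section \ref{sec: orb} relates quasi-regular Vaisman manifolds to their quotients, and Section \ref{sec: tori} proves Theorem \ref{thm: tori}. Theorems \ref{thm: aut}, \ref{thm: metrics} and \ref{thm: def} are proved in Section \ref{sec: nonpos}, and Theorem \ref{thm: BB} in Section \ref{sec: CY}. Section \ref{sec: ex} illustrates the semi-positivity hypothesis.

\subsection*{Convention/Notation}
On one-forms $J\beta=-\beta\circ J$, and on functions $d^c=Jd$, so that $dd^c=2i\del\ov\del$. If a volume form $\mu$ is $e^\varphi$ times the Euclidean one in holomorphic coordinates, its Ricci form is $\rho_\mu=-i\del\ov\del\varphi$. These forms are exactly the representatives of $2\pi c_1^{BC}(X)$. The Chern-Ricci form of a metric is the Ricci form of its volume form. Orbifolds are effective, and their simple connectedness is meant in the orbifold sense.

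\section{Vaisman manifolds and their quotient orbifolds}\label{sec: orb}

We use the following basic facts from \cite{Va}. The vector fields $B$ and $JB$ of a Vaisman metric are real holomorphic and Killing. Multiplying the metric by a constant changes neither $\theta$ nor $\rho_\Omega$, so it can be \emph{normalized} by $|\theta|=1$. Then
\[\Omega=\omega+\theta\wedge J\theta,\qquad \omega:=-dJ\theta,\]
and $\omega$ is a transverse Kähler form. The $(1,0)$-form $\alpha:=\theta+iJ\theta$ satisfies
\begin{equation}\label{eq: alpha}
d\alpha=-i\omega.
\end{equation}

Suppose now that an elliptic curve $G=\Lg/\Lambda$ acts on $X$ holomorphically, effectively and locally freely. The slices of the action are the charts of a compact complex orbifold $Y=X/G$, over which $X$ is a principal $G$-orbi-bundle; see \cite[Ch.~4]{BG} for these notions. We identify forms on $Y$ with \emph{basic} forms on $X$, that is, invariant forms killed by contraction with $\Lg$. The orbi-bundle is \emph{definite} if its Chern class in $H^2_{orb}(Y,\ZZ)\otimes\Lambda$ equals $\kappa\otimes a$ modulo torsion, with $\kappa$ a Kähler class and $0\neq a\in\Lambda$. An orbifold is \emph{pure} if no non-trivial element of a local group fixes a hypersurface. Its holonomy is then by definition that of its regular locus.

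\begin{lemma}\label{lem: construction}
Let $\theta$ be a closed $G$-invariant real one-form. Then $\theta(V)$ is constant for every $V\in\Lg$, and $\omega=-dJ\theta$ is a basic $(1,1)$-form. If $\omega$ is Kähler on $Y$ and $\theta|_\Lg\neq0$, then $\Omega=\omega+\theta\wedge J\theta$ is a normalized Vaisman metric with Lee form $\theta$ and Lee group $G$.
\end{lemma}
\begin{proof}
For an invariant one-form $\beta$ and $V\in\Lg$, Cartan's formula reads $\iota_Vd\beta=-d(\beta(V))$. Hence $\theta(V)$ is constant. So is $(J\theta)(V)=-\theta(JV)$, and therefore $\iota_V\omega=0$. Being locally $dd^c$-exact, $\omega$ has type $(1,1)$.

Under the additional assumptions, $\Omega$ is positive and $d\Omega=\theta\wedge\Omega$. The dual of $\theta$ is the element $B\in\Lg$ with $\theta(B)=1$ and $\theta(JB)=0$. It is Killing because $\Omega$ is invariant. Thus $\nabla\theta$ is both symmetric and skew-symmetric, and so vanishes.
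\end{proof}

\begin{lemma}\label{lem: quotient}
Let $(\Omega,\theta)$ be a normalized Vaisman metric with compact Lee group $G$, so that $\omega$ is a Kähler form on $Y=X/G$.
\begin{enumerate}
\item If $\beta$ is an invariant real one-form with $d\beta$ basic, then $\beta(JB)$ is constant and $[d\beta]=-\beta(JB)[\omega]$ in $H^2(Y,\RR)$.
\item If $\sigma$ is a local holomorphic volume form on $Y$, then $\alpha\wedge\sigma$ is one on $X$. Moreover, $\rho_\Omega=\rho_\omega$.
\item The orbi-bundle $X\to Y$ is definite, and a positive multiple of $[\omega]$ is rational.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Cartan's formula, $\beta(B)$ and $\beta(JB)$ are constant. The form $\beta-\beta(B)\theta-\beta(JB)J\theta$ is basic, and its differential is $d\beta+\beta(JB)\omega$.

(2) We have $\omega\wedge\sigma=0$ for reasons of type on $Y$. By \eqref{eq: alpha}, the $(n,0)$-form $\alpha\wedge\sigma$ is closed, hence holomorphic. Its norm is a positive constant times $|\sigma|_\omega$. Applying $i\del\ov\del\log|\cdot|^2$ to both forms gives $\rho_\Omega=\rho_\omega$.

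(3) The connection $\theta\otimes B+J\theta\otimes JB$ has curvature $-\omega\otimes JB$. Up to sign, the real Chern class is therefore $[\omega]\otimes JB$, and it lies in $H^2(Y,\QQ)\otimes\Lambda$. Pairing it with a rational homology class on which $[\omega]$ is non-zero shows that $JB$ is proportional to a primitive $a\in\Lambda$. In a basis $(a,b)$ of $\Lambda$, the $b$-component of the Chern class is then torsion, and the $a$-component is a non-zero multiple of $[\omega]$. This multiple is positive for a suitable sign of $a$.
\end{proof}

Hodge theory, and with it the $\del\ov\del$-lemma, holds on compact Kähler orbifolds \cite{Ba56}. So does the Aubin-Yau theorem:

\begin{theorem}[see \cite{Fa}]\label{thm: AY}
Let $(Y,\omega_0)$ be a compact Kähler orbifold with $[\rho_{\omega_0}]=-\lambda[\omega_0]$, where $\lambda\in\{0,1\}$. Then exactly one Kähler form $\omega\in[\omega_0]$ satisfies $\rho_\omega=-\lambda\omega$.
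\end{theorem}

\section{Deforming compact group actions}\label{sec: tori}

In this section $X=(M,J)$ is any compact complex manifold. Given a Hermitian metric on $X$, Kuranishi's theorem \cite{Ku} (see also \cite{Do}) states the following. In any family of deformations of $X$, the fiber $X_t$ for $t$ near $0$ is biholomorphic to $(M,J_t)$, where $T^{0,1}_{J_t}=(\id+\phi_t)T^{0,1}_J$. The $\phi_t$ are smooth $T^{1,0}$-valued $(0,1)$-forms, which tend to $0$ in $C^1$ and solve
\begin{equation}\label{eq: Kur}
\ov\del\phi+\tfrac12[\phi,\phi]=0,\qquad\ov\del^*\phi=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: tori}]
Choose the metric to be $H$-invariant. Then $H$ acts unitarily on the space $\mathcal H$ of harmonic $T^{1,0}$-valued $(0,1)$-forms. We first show that this action is trivial. Let $V$ belong to the Lie algebra $\Lh$ of $H$, and let $\chi\in\mathcal H$. The vector field $W=V+iJV$ is antiholomorphic, so Cartan's formula gives
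\[\Lie_V\chi+i\Lie_{JV}\chi=\ov\del(\iota_W\chi).\]
The left side is harmonic and the right side is exact, so both vanish. On $\mathcal H$, the operator $\Lie_V=-i\Lie_{JV}$ is thus both skew-Hermitian and Hermitian, hence zero.

Now let $\phi$ solve \eqref{eq: Kur} and let $h\in H$. Then $h^*\phi$ is a solution with the same $C^1$-norm and the same harmonic part. The difference $\chi=h^*\phi-\phi$ is orthogonal to $\mathcal H$ and satisfies $\ov\del^*\chi=0$ and $\ov\del\chi=-\frac12[h^*\phi+\phi,\chi]$. By the elliptic estimate for $\ov\del+\ov\del^*$,
\[\|\chi\|_{W^{1,2}}\leq C\|\ov\del\chi\|_{L^2}\leq C'\|\phi\|_{C^1}\|\chi\|_{W^{1,2}},\]
with constants depending only on the metric. Thus $\chi=0$ when $\phi$ is small, and $J_t$ is $H$-invariant for $t$ near $0$.

Consequently $\Lh$ is a real subspace of the Lie algebra of $\Aut(X_t)$, which gives the inequality of dimensions. If $H=\Aut_0(X)$, the two Lie algebras coincide by the upper semicontinuity of $h^0(X_t,TX_t)$. Then $\Aut_0(X_t)=H$, with the complex structure $J_t|_\Lh$, which tends to $J|_\Lh$.
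\end{proof}

\section{Vaisman manifolds with \texorpdfstring{$c_1^{BC}\leq0$}{non-positive Bott-Chern class}}\label{sec: nonpos}

\subsection{Automorphisms}
The following proof uses none of the preceding lemmas or theorems.

\begin{proof}[Proof of Theorem \ref{thm: aut}]
Take any normalized Vaisman metric, and any volume form $\mu$ with $\rho_\mu\leq0$. Let $\xi$ be a holomorphic vector field of type $(1,0)$, and define its divergence $\delta$ by $\Lie_\xi\mu=\delta\mu$. For every smooth function $u$ the form $\Lie_{\ov\xi}(u\mu)$ is exact, so
\begin{equation}\label{eq: Stokes}
\int_X\big(\ov\xi(u)+u\ov\delta\,\big)\mu=0.
\end{equation}

First take $u=\delta$. In holomorphic coordinates where $\mu$ has density $e^\varphi$, we have $\delta=\sum_j\del_j\xi^j+\xi(\varphi)$. Hence $\ov\xi(\delta)=\sum_{j,k}\varphi_{j\bar k}\,\xi^j\ov{\xi^k}$, which is non-negative because $\rho_\mu\leq 0$. Both terms in \eqref{eq: Stokes} are then non-negative, and so $\delta=0$.

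Next take $u=\alpha(\xi)$. Since $\alpha(\ov\xi)=0$ and $[\xi,\ov\xi]=0$, equation \eqref{eq: alpha} gives
\[\ov\xi(u)=-d\alpha(\xi,\ov\xi)=i\omega(\xi,\ov\xi)\leq0.\]
As $\delta=0$, equation \eqref{eq: Stokes} forces $\omega(\xi,\ov\xi)=0$. Thus $\xi$ lies in the kernel of $\omega$, that is, $\xi=fB^{1,0}$. The function $f$ is holomorphic, hence constant.

The Lie algebra of $\Aut(X)$ is therefore spanned by $B$ and $JB$, and $\Aut_0(X)=G$. This group is closed in $\Aut(X)$ and lies in the compact group of holomorphic isometries, so it is compact.
\end{proof}

The sign of $c_1^{BC}(X)$ can now be read on $Y=X/G$.

\begin{lemma}\label{lem: sign}
Let $(\Omega,\theta)$ be a normalized Vaisman metric on $X$ with compact Lee group. Then $c_1^{BC}(X)=0$, respectively $c_1^{BC}(X)<0$, if and only if
\begin{equation}\label{eq: sign}
[\rho_\omega]=-\lambda[\omega]\quad\text{in }H^2(Y,\RR)
\end{equation}
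with $\lambda=0$, respectively $\lambda>0$. In that case $-2\pi c_1^{BC}(X)=\psi[\lambda\theta]$.
\end{lemma}
\begin{proof}
Recall that $\rho_\Omega=\rho_\omega$. If $c_1^{BC}(X)\leq0$, then $\rho_\omega=-\eta+dd^ch$ on $X$, with $\eta$ zero or transverse Kähler. Averaging over $G$ makes $h$ invariant, so $[\rho_\omega]=-[\eta]$ on $Y$. This settles the case $\eta=0$. In the negative case $c_1(X)=0$, so $\rho_\omega=d\beta$, and $\beta$ can also be taken invariant. Lemma \ref{lem: quotient}(1) gives \eqref{eq: sign}, and $\lambda>0$ because $\lambda[\omega]=[\eta]$ is a Kähler class.

Conversely, \eqref{eq: sign} and the $\del\ov\del$-lemma on $Y$ give $\rho_\Omega=\lambda\,dJ\theta+dd^ch$ for some function $h$. The remaining assertions follow.
\end{proof}

In particular, classes $\tau$ as in Theorem \ref{thm: metrics}(2) always exist.

\subsection{Canonical metrics}

\begin{proof}[Proof of Theorem \ref{thm: metrics}]
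By Theorem \ref{thm: aut}, every Vaisman metric on $X$ has the same compact Lee group $G=\Aut_0(X)$, and so is $G$-invariant.

We first check that in case (2), too, $\tau$ contains the Lee form of a Vaisman metric. The class $\psi(\tau)$ contains a transverse Kähler form $\eta$, so $\eta=-dJ\theta$ for some $\theta\in\tau$. After averaging, $\theta$ is invariant. If $\theta|_\Lg$ vanished, then $J\theta$ would be basic and the Kähler form $\eta$ would be exact on $Y$, which is impossible. So Lemma \ref{lem: construction} applies.

Fix then a normalized Vaisman metric $(\Omega_0,\theta_0)$ with $\theta_0\in\tau$, and let $\omega_0=-dJ\theta_0$. Put $\lambda=0$ in case (1) and $\lambda=1$ in case (2). The hypothesis says that $\rho_{\omega_0}+\lambda\omega_0=dd^ch$ on $X$. Averaging $h$ gives $[\rho_{\omega_0}]=-\lambda[\omega_0]$ on $Y$.

The invariant representatives of $\tau$ are the forms $\theta=\theta_0-du$, with $u$ a function on $Y$. They satisfy $\theta|_\Lg\neq0$ and $-dJ\theta=\omega_0+dd^cu$. By Lemma \ref{lem: construction} and the $\del\ov\del$-lemma, the map $\Omega\mapsto\omega=-dJ\theta$ is thus a bijection from the normalized Vaisman metrics with $\theta\in\tau$ to the Kähler forms in $[\omega_0]$. By Lemma \ref{lem: quotient}(2), it turns the equation $\rho_\Omega=\lambda\,dJ\theta$ into $\rho_\omega=-\lambda\omega$. The latter has exactly one solution by Theorem \ref{thm: AY}, and exactly one constant multiple of the corresponding $\Omega$ has volume $v$.
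\end{proof}

\subsection{Stability under deformations}

\begin{proof}[Proof of Theorem \ref{thm: def}]
Fix a normalized Vaisman metric $(\Omega,\theta)$ on $X$. By Theorems \ref{thm: aut} and \ref{thm: tori}, we can write $X_t=(M,J_t)$, where $J_t$ is $G$-invariant, $J_t\Lg=\Lg$, and $J_t\to J$ in $C^1$. The complex orbifolds $Y_t=X_t/G$ all have the same underlying smooth orbifold $Y$.

Apply Lemma \ref{lem: construction} to the same form $\theta$ on $X_t$. The $(1,1)$-form $\omega_t=-dJ_t\theta$ is basic and tends uniformly to $\omega$, so it is Kähler on $Y_t$ for small $t$. Hence $\omega_t+\theta\wedge J_t\theta$ is a Vaisman metric on $X_t$ with compact Lee group.

Suppose now that $c_1^{BC}(X)\leq 0$, so that \eqref{eq: sign} holds. Lemma \ref{lem: quotient}(1), applied on $X$ to $\beta=J_t\theta$, gives $[\omega_t]=a_t[\omega]$ with $a_t=(J_t\theta)(JB)\to1$. For small $t$, the map $\frac12(\id-J_tJ)$ is an isomorphism of complex orbi-bundles $TY\to TY_t$, so their first Chern classes agree. Therefore
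\[[\rho_{\omega_t}]=[\rho_\omega]=-\frac{\lambda}{a_t}[\omega_t],\]
and Lemma \ref{lem: sign} shows that $c_1^{BC}(X_t)$ has the same sign as $c_1^{BC}(X)$.
\end{proof}

\section{Vaisman manifolds with \texorpdfstring{$c_1^{BC}=0$}{vanishing Bott-Chern class}}\label{sec: CY}

We need the orbifold forms of three classical theorems of Riemannian geometry, and one consequence of Berger's classification.
\begin{enumerate}
\item[(a)] (Cheeger-Gromoll; \cite[Thm.~2]{BZ}.) The universal orbifold cover of a compact Riemannian orbifold with non-negative Ricci curvature is isometric to $\RR^l\times Q$, with $Q$ compact.
\item[(b)] (Myers-Steenrod; \cite{BaZh}.) The isometry group of a compact Riemannian orbifold is a compact Lie group acting smoothly.
\item[(c)] (de Rham; \cite[Prop.~5.4]{Ca}, see also \cite[Sect.~2]{KL}.) A pure orbifold with a complete Riemannian metric and simply connected regular locus is a Riemannian product of orbifolds with irreducible holonomy.
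\item[(d)] (Berger; see \cite[Ch.~10]{Bes}.) A simply connected Ricci-flat Kähler manifold of complex dimension $m$, complete or not, whose holonomy is irreducible has holonomy $\mathrm{SU}(m)$ or $\mathrm{Sp}(m/2)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm: BB}]
By Theorems \ref{thm: aut} and \ref{thm: metrics}, $X$ is quasi-regular and has Chern-Ricci flat Vaisman metrics. Fix any of them and normalize it. By Lemma \ref{lem: quotient}(2), $(Y,\omega)$ is Ricci-flat. By (a), $Y=(\RR^l\times Q)/\Gamma$, where $\Gamma=\pi_1^{orb}(Y)$ and $Q$ is compact, Ricci-flat and simply connected.

\emph{The finite cover.} A parallel one-form on $Q$ is exact, so it vanishes at a maximum of its primitive and hence everywhere. The parallel vector fields of $\RR^l\times Q$ therefore span exactly $T\RR^l$. It follows that both $J$ and $\Gamma$ respect the product. In particular $\RR^l=\CC^k$, and $Q$ is Kähler.

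By Bochner's formula, Killing fields on $Q$ are parallel, hence zero. So $\Isom(Q)$ is finite by (b). The kernel of $\Gamma\to\Isom(Q)$ thus has finite index, and it acts on $\CC^k$ faithfully, properly and cocompactly. By Bieberbach's theorem it contains a lattice of translations $L$ of finite index. With $A=\CC^k/L$, we obtain a finite orbifold cover $Y'=A\times Q\to Y$. The pull-back $X'$ of $X$ is a finite étale cover of $X$, and it is Vaisman with Lee group $G$ and quotient $Y'$. It is definite by Lemma \ref{lem: quotient}(3).

\emph{The canonical bundle.} The canonical orbi-bundle of $Q$ is flat and $Q$ is simply connected, so $Q$ carries a parallel holomorphic volume form. The local groups preserve this form, so they act with determinant one. A matrix of finite order and determinant one which fixes a hyperplane is the identity. Hence $Q$ is pure.

The product $Y'$ also has a holomorphic volume form $\sigma$. By Lemma \ref{lem: quotient}(2), $\alpha\wedge\sigma$ trivializes $K_{X'}$. The product of its values over the fibers of $X'\to X$ trivializes $K_X^{\otimes d}$, where $d$ is the degree of the cover.

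\emph{The factors.} The singular locus of $Q$ has real codimension at least four, so $\pi_1(Q_\reg)=\pi_1^{orb}(Q)=1$. By (c), $Q=Q_1\times\dots\times Q_r$, where the $Q_i$ are simply connected with irreducible holonomy groups $H_i$. No $H_i$ is trivial, since $Q$ has no parallel vector field. Thus $TQ_i$ is the orthogonal complement of the vectors fixed by $H_i$, and it is $J$-invariant because $J$ commutes with $H_i$. So each $Q_i$ is Ricci-flat Kähler. Like $Q$, it has trivial canonical bundle, is pure, and has simply connected regular locus. Its holonomy is then given by (d).

Finally, by Lemma \ref{lem: quotient}(3), $Y'$ has a rational Kähler class, and hence so does each of its factors. A compact complex orbifold with a rational Kähler class is projective \cite{Ba57}. Thus $A$ and the $Q_i$ are projective.
\end{proof}

\section{Examples}\label{sec: ex}

\begin{example}
Some hypothesis on the sign is needed in Theorem \ref{thm: aut}. The Hopf manifold $(\CC^n\setminus\{0\})/\langle2\rangle$ is Vaisman with $c_1=0$, and the non-compact group $\mathrm{GL}(n,\CC)/\langle 2\rangle$ acts on it effectively.
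\end{example}

\begin{example}
Semi-positivity of $K_X$ is strictly weaker than $c_1^{BC}(X)\leq0$. Let $Y$ be the product of an elliptic curve and a curve of genus at least two, and let $N$ be an ample line bundle on $Y$. The quotient $X=(N\setminus 0_N)/\langle2\rangle$ is Vaisman \cite{Va}, and $K_X$ is the pull-back of the semi-positive bundle $K_Y$. By the Gysin sequence, the kernel of $H^2(Y,\RR)\to H^2(X,\RR)$ is spanned by $c_1(N)$. It does not contain $c_1(K_Y)$, which is non-zero with square zero. Hence $c_1(X)\neq0$, while Theorem \ref{thm: aut} and the first part of Theorem \ref{thm: def} still apply.
\end{example}

\end{document}
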